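\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Condensation of trapped Coulomb bosons]
{Condensation of trapped Coulomb bosons by the classical maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae and Seok characterized the free-energy minimizer of a semiclassical Bose gas with Coulomb
repulsion in a continuous trap, and proved that condensation sets in at a sharp critical temperature
and a sharp critical mass. We give a short self-contained proof of their three theorems, including
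the regularity of the condensate and the dichotomy for harmonic traps. The minimizer is built from one
convex problem for the Coulomb potential and the mass multiplier. Its potential turns out to be
continuous, so two minimizers can be compared by the classical maximum principle. The comparison also
shows that the condensate, as a measure, grows with the mass and shrinks with the temperature.
\end{abstract}

\maketitle

\section*{Introduction}

In the ideal gas of Bose and Einstein \cite{Bose,Einstein}, the thermal density cannot exceed a
ceiling fixed by the temperature, and whatever does not fit under this ceiling condenses. For an
interacting gas in a trap the ceiling is still there, but the potential felt by a particle depends on
the unknown state. It is then no longer evident that a single threshold separates the normal phase
from the condensed one.

This paper concerns the semiclassical model with Coulomb repulsion. A state is a finite nonnegative
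measure $F=F^a\,dxdp+F^s$ on phase space, $V_F$ is the Newtonian potential of its spatial marginal,
and one minimizes
\begin{equation}\label{free}\tag{F}
 \mathcal F_T(F)=\iint_{\R^6}\Big(\frac{|p|^2}{2}+\Phi(x)\Big)dF
 +\frac1{8\pi}\int_{\R^3}|\nabla V_F|^2\,dx-T\iint_{\R^6}h(F^a)\,dxdp
\end{equation}
at prescribed mass $M$. Here $\Phi$ is the trap, $T$ is the temperature, and
$h(s)=(1+s)\log(1+s)-s\log s$. The singular part $F^s$ represents the condensate.

Functionals of this type have been studied in several settings. Narnhofer and Thirring \cite{NT}
justified finite-temperature Thomas--Fermi theory for Coulomb systems. Ben Abdallah, Gamba and Toscani
\cite{BGT} minimized sublinear entropies over measures in the spatially homogeneous case. Deuchert and
Seiringer \cite{DS} derived a semiclassical Bose functional from Hartree theory for a harmonic trap and
a weak, regular interaction; there the condensate is a point mass.

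The results proved below are due to Bae and Seok \cite{BS}, whose proof is the only earlier one we
know. They obtain a minimizer from the lower semicontinuity theory of Demengel and Temam \cite{DT} and
derive its Euler--Lagrange conditions quasi-everywhere by varying the measure. For the phase
transition they pass to a grand-canonical obstacle problem, compare its solutions in the temperature
and in the chemical potential using the Kato inequality for measures \cite{BP}, and return to fixed
mass by a continuity argument. Four further arguments complete the proof: an auxiliary branch of
normal states for high temperature, an energy gap at $T=0$ for low temperature, weak-$*$ compactness
for the critical point, and a shooting method for weak harmonic traps.

Our proof makes three simplifications. First, we minimize over the potential and the mass multiplier
together. This gives a solution of the Euler--Lagrange conditions with the right mass, and completing a
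square shows that it is the only minimizer of \eqref{free}. No sequence of phase-space measures is
ever considered. Second, the potential is continuous for every continuous trap, so capacity and
quasi-continuity play no part. Third, we compare minimizers directly at prescribed masses. If $u_i$ is
the effective potential and $\lambda_i$ the condensate at $(T_i,M_i)$, then
\[
 T_1\le T_2,\quad M_1\ge M_2\qquad\Longrightarrow\qquad u_1\le u_2,\quad \lambda_1\ge\lambda_2 .
\]
This one statement gives both the monotonicity of the normal phase and normality at the critical point.
One bound on the potential of the thermal cloud then covers low temperature, high temperature, small
mass and superquadratic traps, and the weak harmonic case is read off from the formula for the
condensed density. Apart from Sobolev space basics, we quote only textbook properties of Newtonian
potentials and subharmonic functions. No theorem on obstacle problems is used.

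Many of the ingredients are borrowed. The functional \eqref{dual}, with the multiplier frozen, and the
completion of the square are those of \cite[Lemma~3.7]{BS}. The use of Newton's formula and of the
zero set of a difference of potentials comes from \cite[Lemma~3.8]{BS}, and the bound \eqref{A}
appears in \cite[Section~3.2]{BS}. Deducing continuity from the Evans--Vasilesco principle is standard
for weighted equilibrium measures; see \cite[Chapter~I]{ST}. The closest precedent for our comparison
is in Armstrong and Serfaty \cite[Section~3]{AS}. They compare a classical thermal equilibrium measure
with its zero-temperature limit, and order the two multipliers by looking at infinity. Frank,
Ivanisvili and Torres-Latorre \cite[Section~2]{FIT} use a related comparison at zero temperature. Other
debts are noted where they occur.

Section~1 states the results. Section~2 constructs the minimizer and proves its regularity. Section~3
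contains the comparison principle and the transition in temperature, and Section~4 treats the
transition in mass. The conditional stability proposition and the radial examples of \cite{BS} are not
discussed.

\section{Setting and main results}

After fixing notation we state the existence result and the three theorems of \cite{BS}, numbered there
as Proposition~1.4 and Theorems~1.5, 1.8 and~1.9.

\subsection{The admissible class and the Bose density}
Write $s_\pm=\max\{\pm s,0\}$. Throughout, $\Phi\in C(\R^3)$ satisfies
\begin{equation}\label{trap}
 \lim_{|x|\to\infty}\Phi(x)=\infty,\qquad \int_{\R^3}e^{-\Phi/T}\,dx<\infty\quad\text{for every }T>0.
\end{equation}
The second condition follows from the hypothesis $e^{-\sqrt{\Phi_+}/2}\in L^1$ made in \cite{BS}. Let
$\dot H^1=\{V\in L^6(\R^3):\nabla V\in L^2\}$, and let $C_0$ be the space of continuous functions on
$\R^3$ that vanish at infinity. For a finite measure $\rho\ge0$ on $\R^3$ set
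\[
 V_\rho(x)=\int_{\R^3}\frac{d\rho(y)}{|x-y|}\in[0,\infty].
\]
We identify a density with the measure it defines. If $F\ge0$ is a finite Radon measure on $\R^6$, then
$\rho_F$ is its spatial marginal, $V_F=V_{\rho_F}$, and $F=F^a\,dxdp+F^s$ is its Lebesgue
decomposition. The functional \eqref{free} is considered on
\[
 \mathcal A_M=\Big\{F\ge0:\ F(\R^6)=M,\quad
 \iint\Big(\frac{|p|^2}2+\Phi_+\Big)dF<\infty,\quad V_F\in\dot H^1\Big\}.
\]
We shall see in Section~\ref{sec-square} that it is finite there.

The Bose density at energy level $s\ge0$ is
\begin{equation}\label{R}
 R_T(s)=\int_{\R^3}\frac{dp}{e^{(|p|^2/2+s)/T}-1}=(2\pi T)^{3/2}\sum_{k\ge1}k^{-3/2}e^{-ks/T}.
\end{equation}
It is continuous in $(T,s)$, increasing in $T$ and strictly decreasing in $s$. Moreover
$R_T(0)=(2\pi T)^{3/2}\zeta(3/2)$ and
\begin{equation}\label{Rbound}
 (2\pi T)^{3/2}e^{-s/T}\le R_T(s)\le R_T(0)\,e^{-s/T}.
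\end{equation}
Since $|R_T'(s)|\le C_T\int_0^\infty t^{-1/2}e^{-ts/T}dt=C_T's^{-1/2}$, the function $R_T$ is H\"older
continuous of order $1/2$.

\subsection{The minimizer and its Euler--Lagrange conditions}

\begin{prop}\label{prop-exist}
For all $T,M>0$, the functional $\mathcal F_T$ has exactly one minimizer $F_0$ in $\mathcal A_M$. For a
radial trap, $F_0$ is invariant under simultaneous rotations of $x$ and $p$.
\end{prop}

\begin{theorem}\label{thm-EL}
The potential $V_{F_0}$ belongs to $C_0$, and there is $c\in\R$ for which $u=\Phi+V_{F_0}+c$ has the
following properties.
\begin{enumerate}[\rm(i)]
\item $u\ge0$ everywhere, and $F_0^a(x,p)=\big(e^{(|p|^2/2+u(x))/T}-1\big)^{-1}$ a.e. The thermal cloud
therefore has the continuous spatial density $R_T(u)$.
\item $F_0^s=\lambda\otimes\delta_{p=0}$, where $\lambda\ge0$ is a finite measure supported in the
compact set $\cC=\{u=0\}$.
\item Suppose that $\Phi\in C^2(\R^3)$ and $\lambda\ne0$, and let $g$ be the continuous function
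$\frac1{4\pi}\Delta\Phi-R_T(u)$. Then $u\in C^{1,1}_{\rm loc}(\R^3)$ and $\lambda=g\mathbf 1_{\cC}\,dx$.
The interior of $\cC$ is nonempty, and $\rho_{F_0}=\frac1{4\pi}\Delta\Phi$ there.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BS}, parts {\rm(i)} and {\rm(ii)} are stated quasi-everywhere and $\lambda$-a.e.\ for the
quasi-continuous representative of $V_{F_0}$. A continuous function is its own quasi-continuous
representative, so that formulation follows from ours. The possibility of a discontinuous potential,
raised in \cite[Remark~1.6]{BS}, does not occur.
\end{remark}

\subsection{The critical temperature}
We call the pair $(T,M)$ \emph{normal} if $\lambda=0$, and \emph{condensed} otherwise.

\begin{theorem}\label{thm-T}
For every $M>0$ there is a unique $T_\sharp(M)\in(0,\infty)$ such that $(T,M)$ is normal if and only if
$T\ge T_\sharp(M)$.
\end{theorem}

\subsection{The critical mass and harmonic traps}
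A trap is harmonic if $\Phi(x)=\Phi(0)+\frac{\omega^2}2|x|^2$ with $\omega>0$.

\begin{theorem}\label{thm-M}
Let $T>0$.
\begin{enumerate}[\rm(a)]
\item There is a unique $M_\sharp(T)\in(0,\infty]$ such that $(T,M)$ is normal if and only if
$M\le M_\sharp(T)$.
\item $M_\sharp(T)$ is finite if $\Phi(x)\ge a|x|^q-b$ for large $|x|$, where $a>0$ and $q>2$. It is also
finite for a harmonic trap with $3\omega^2>4\pi R_T(0)$.
\item $M_\sharp(T)=\infty$ for a harmonic trap with $3\omega^2\le4\pi R_T(0)$.
\item $M_\sharp$ is a nondecreasing function of $T$, and $T_\sharp(M)=\min\{T>0:M\le M_\sharp(T)\}$.
\end{enumerate}
\end{theorem}

Adding a constant to $\Phi$ does not change the minimizers, so in the proofs we assume $\min\Phi=0$.

\section{The dual problem and Euler--Lagrange equations}

We begin with two short lemmas on potentials. We then solve the Euler--Lagrange conditions, check that
the solution is the unique minimizer, and study its regularity.

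\subsection{Newtonian potentials and subharmonic functions}
Laplacians are taken in the sense of distributions. We use the following textbook facts; see
\cite[Chapters~9 and~10]{LL}, \cite[Chapters~3 and~4]{AG} and \cite[Lemmas~4.1 and~4.2]{GT}.
\begin{itemize}
\item[(P1)] If $\rho\ge0$ is a finite measure, then $-\Delta V_\rho=4\pi\rho$, and the mean of $V_\rho$
over $\partial B_r(x)$ equals $\int\max\{r,|x-y|\}^{-1}d\rho(y)$ (Newton's formula). Hence its mean over
$B_r(x)$ tends to $V_\rho(x)$ as $r\to0$ and to $0$ as $r\to\infty$.
\item[(P2)] If $V\in L^1_{\rm loc}$ and $\Delta V\le0$, the means of $V$ over $B_r(x)$ increase, as
$r\downarrow0$, to a lower semicontinuous representative of $V$ with values in $(-\infty,\infty]$.
\item[(P3)] A continuous function $v$ is subharmonic, that is $\Delta v\ge0$, if and only if its value at
each point is at most its mean over all sufficiently small spheres about that point. Such functions obey
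the maximum principle.
\item[(P4)] If $0\le\rho\in L^1\cap L^\infty$, then $V_\rho\in C_0\cap C^1$. If $\rho$ is also locally
H\"older continuous, then $V_\rho\in C^2$.
\end{itemize}

The first lemma is the continuity principle of Evans and Vasilesco \cite[Chapter~I]{Landkof}. We
include its classical proof.

\begin{lemma}\label{lem-EV}
Let $\lambda\ge0$ be a finite measure supported in a compact set $K$. If the restriction of $V_\lambda$
to $K$ is finite and continuous, then $V_\lambda\in C_0$.
\end{lemma}

\begin{proof}
We may assume $K\ne\emptyset$. Write
\[
 V_\lambda(x)=\int\min\{|x-y|^{-1},n\}\,d\lambda(y)+W_n(x),\qquad
 W_n(x)=\int\big(|x-y|^{-1}-n\big)_+\,d\lambda(y).
\]
The first term belongs to $C_0$. On $K$ the functions $W_n$ are therefore continuous, and they decrease
to zero, uniformly by Dini's theorem. Given $x\in\R^3$, let $x'$ be a nearest point of $K$. Then
$|x'-y|\le2|x-y|$ for $y\in K$, whence $W_{2n}(x)\le2W_n(x')$. So $W_n\to0$ uniformly on $\R^3$.
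\end{proof}

The second is an elementary form of Kato's inequality; compare \cite{BP}.

\begin{lemma}\label{lem-plus}
Let $v$ and $g$ be continuous on an open set $D\subset\R^3$. If $\Delta v\ge4\pi g$ in $\{v>0\}$, then
$\Delta(v_+)\ge-4\pi g_-$ in $D$. In particular, $v_+$ is subharmonic if $v$ is subharmonic in $\{v>0\}$.
\end{lemma}

\begin{proof}
Fix a ball $B\Subset D$ and let $Z$ be the potential of $g_-\mathbf 1_B$. The continuous function
$v_+-Z$ is subharmonic in $B\cap\{v>0\}$. At any other point of $B$ the function $v_+$ vanishes, so it
lies below its spherical means, and so does the subharmonic function $-Z$. By (P3), $v_+-Z$ is
subharmonic in $B$.
\end{proof}

\subsection{A continuous solution with prescribed mass}

\begin{prop}\label{prop-sol}
For all $T,M>0$ there are $V\in C_0\cap\dot H^1$, $c\in\R$ and a measure $\lambda\ge0$ such that
\begin{equation}\label{EL}
 u:=\Phi+V+c\ge0,\qquad \operatorname{supp}\lambda\subset\cC:=\{u=0\},\qquad
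 V=V_\rho,\quad\text{where }\rho:=R_T(u)+\lambda\text{ has mass }M.
\end{equation}
\end{prop}

\begin{proof}
Let $P_T(s)=\int_s^\infty R_T(t)\,dt\ge0$. We minimize
\begin{equation}\label{dual}
 J(V,c)=\frac1{8\pi}\int|\nabla V|^2\,dx+\int P_T(\Phi+V+c)\,dx+cM
\end{equation}
over the pairs $(V,c)\in\dot H^1\times\R$ with $\Phi+V+c\ge0$ a.e. By \eqref{trap} and \eqref{Rbound},
$J(0,0)<\infty$. Averaging the constraint over the unit ball and using Sobolev's inequality gives
$c\ge-C(1+\|\nabla V\|_2)$. Since $J\ge\frac1{8\pi}\|\nabla V\|_2^2+cM$, a minimizing sequence is bounded
in $\dot H^1\times\R$. A subsequence converges weakly and a.e., and by Fatou's lemma its limit $(V,c)$ is
a minimizer. Passing to $V_+$ keeps the constraint and does not increase $J$, so we take $V\ge0$. Then
$u=\Phi+V+c\ge(\Phi+c)_+$ a.e., and $R_T(u)\in L^1\cap L^\infty$.

Define the distribution $\lambda=-\frac1{4\pi}\Delta V-R_T(u)$. Let $\varphi\in C_c^\infty$ and $b\in\R$
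be such that $u+t(\varphi+b)\ge0$ for small $t>0$. We differentiate $J(V+t\varphi,c+tb)$ at $t=0^+$; the
difference quotients of the $P_T$ term are dominated by $Ce^{-\Phi/T}$. The result is
\begin{equation}\label{var}
 \langle\lambda,\varphi\rangle+b\Big(M-\int R_T(u)\,dx\Big)\ge0 .
\end{equation}
The choice $b=0$, $\varphi\ge0$ shows that $\lambda$ is a nonnegative Radon measure. Thus $\Delta V\le0$,
and we use the representative of $V$ given by (P2). Now $u$ is lower semicontinuous and
$u\ge(\Phi+c)_+$ at every point. It follows that $\cC=\{u=0\}$ is compact, and that $u$ has a positive
lower bound outside any neighborhood of $\cC$. Hence, whenever $\varphi+b$ vanishes near $\cC$, both
signs of $(\varphi,b)$ are allowed and \eqref{var} is an equality. Taking $b=0$ gives
$\operatorname{supp}\lambda\subset\cC$. Taking $b=-1$ and $\varphi=1$ near $\cC$ then shows that
$\rho=R_T(u)+\lambda$ has mass $M$.

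The distribution $V-V_\rho$ is harmonic. Its means over $B_r(x)$ tend to zero as $r\to\infty$, by (P1)
and because $V\in L^6$. So $V=V_\rho$ a.e., and then everywhere, since both sides are the limits of their
means over small balls. Finally $V_{R_T(u)}\in C_0$ by (P4), and
\[
 V_\lambda=-\Phi-c-V_{R_T(u)}\qquad\text{on }\cC .
\]
Lemma~\ref{lem-EV} gives $V_\lambda\in C_0$, and hence $V\in C_0$.
\end{proof}

\subsection{Existence and uniqueness of the minimizer}\label{sec-square}

\begin{proof}[Proof of Proposition~\ref{prop-exist} and Theorem~\ref{thm-EL}{\rm(i)--(ii)}]
With the notation of \eqref{EL}, set
\[
 E(x,p)=\frac{|p|^2}2+u(x),\qquad f=\frac1{e^{E/T}-1},\qquad F_0=f\,dxdp+\lambda\otimes\delta_{p=0}.
\]
The spatial marginal of $F_0$ is $\rho$. The function $E$ differs from $|p|^2/2+\Phi$ by a bounded
function, and $Ef\le Te^{-E/(2T)}$ is integrable. Hence $F_0\in\mathcal A_M$. Where $E>0$, the strictly
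convex function $s\mapsto Es-Th(s)$ has its critical point at $s=f$, so
\begin{equation}\label{pointwise}
 Es-Th(s)\ge Ef-Th(f)=-T\log(1+f)\qquad(s\ge0),
\end{equation}
with equality only for $s=f$.

Let $F\in\mathcal A_M$. By \eqref{pointwise}, $0\le Th(F^a)\le EF^a+Tf$, so $F$ has finite entropy. The
identity $\int\nabla\varphi\cdot\nabla V_F\,dx=4\pi\int\varphi\,d\rho_F$ holds for
$\varphi\in C_c^\infty$. It extends to $\varphi=V$, because cutting off and mollifying approximates $V$
both uniformly and in $\dot H^1$. Completing the square, we obtain
\[
 \mathcal F_T(F)+cM+\frac{\|\nabla V\|_2^2}{8\pi}
 =\iint\big(EF^a-Th(F^a)\big)\,dxdp+\iint E\,dF^s+\frac{\|\nabla(V_F-V)\|_2^2}{8\pi}.
\]
The state $F_0$ minimizes each of the three terms on the right: the first by \eqref{pointwise}, and the
other two because they are nonnegative and vanish at $F_0$. Any minimizer $F$ must do the same. Then
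$F^a=f$, the measure $F^s$ lives on $\{p=0\}$, and $\rho_F=\rho$, which together give $F=F_0$. If $\Phi$
is radial, simultaneous rotations preserve $\mathcal A_M$ and $\mathcal F_T$, so they fix $F_0$.
\end{proof}

\subsection{Regularity and the condensed density}
Step~1 below gives the Lewy--Stampacchia bound and then uses the H\"older continuity of $R_T$, as
\cite{BS} does. Step~2 is the usual semiconvexity argument for obstacle problems; compare
\cite[Lemma~4.2.3]{FR}. Step~3 uses Caffarelli's quadratic barrier \cite{Caf}, which also appears in
\cite{BS}. We apply it near a single point and need no estimate on the size of the free boundary.

\begin{proof}[Proof of Theorem~\ref{thm-EL}{\rm(iii)}]
By \eqref{EL},
\begin{equation}\label{lap}
 \Delta u=4\pi(g-\lambda).
\end{equation}

\emph{Step 1: the thermal potential is $C^2$.} In $\{u>0\}$ we have $\Delta u=4\pi g$.
Lemma~\ref{lem-plus} gives $g-\lambda\ge-g_-$, that is, $\lambda\le g_+$. As $\lambda$ has compact
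support, $\rho\in L^1\cap L^\infty$. By (P4), $u\in C^1$, so $R_T(u)$ is locally H\"older continuous.
By (P4) again,
\[
 u=\psi+V_\lambda\qquad\text{with}\qquad\psi=\Phi+c+V_{R_T(u)}\in C^2(\R^3).
\]

\emph{Step 2: $C^{1,1}$ regularity and the density.} For $|z|\le1$ put
$D_zv(x)=v(x+z)+v(x-z)-2v(x)$. On the compact set $\cC$ we have $D_zu\ge0$, and therefore
$D_zV_\lambda\ge-D_z\psi\ge-L|z|^2$ with $L\ge0$ independent of $z$. Outside $\cC$ the function
$D_zV_\lambda$ is superharmonic, since $V_\lambda$ is harmonic there and its translates are
superharmonic. It also belongs to $C_0$, so $D_zV_\lambda\ge-L|z|^2$ on all of $\R^3$ by the minimum
principle. The Hessian of any mollification of $V_\lambda$ thus has eigenvalues at least $-L$ and trace
at most $0$. These eigenvalues lie in $[-L,2L]$. Hence $\nabla V_\lambda$ is Lipschitz and
$u\in C^{1,1}_{\rm loc}$.

The locally Lipschitz map $\nabla u$ vanishes on $\cC$, where $u$ is minimal. By the theorems of
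Rademacher and Lebesgue, almost every point of $\cC$ is a point of differentiability of $\nabla u$ and a
density point of $\cC$. At such a point $\nabla^2u=0$. Now \eqref{lap} gives
$\lambda=g\mathbf 1_\cC\,dx$, and so $\rho=\frac1{4\pi}\Delta\Phi$ a.e.\ on $\cC$.

\emph{Step 3: an interior point.} Since $\lambda\ne0$, there is $x_0\in\cC$ with $g(x_0)>0$ at which
$\nabla u$ has derivative zero. Then $u(x)=o(|x-x_0|^2)$. Choose $\eta>0$ and then $r>0$ so small that
\[
 4\pi g\ge6\eta\quad\text{and}\quad u\le\eta r^2\qquad\text{in }B_{2r}(x_0).
\]
For $y\in B_r(x_0)$ consider $v(x)=u(x)-\eta|x-y|^2$ on $\overline{B_r(y)}$. Where $v>0$ we have $u>0$,
and hence $\Delta v=4\pi g-6\eta\ge0$. So $v_+$ is subharmonic by Lemma~\ref{lem-plus}. It vanishes on
$\partial B_r(y)$, and therefore $u(y)=v_+(y)=0$. Thus $B_r(x_0)\subset\cC$.
\end{proof}

\section{The critical temperature at fixed mass}

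We first compare two minimizers, which determines the shape of the normal region. We then show that
both phases occur.

\subsection{Comparison in temperature and mass}

\begin{lemma}[Comparison]\label{lem-comp}
Let $T_1\le T_2$ and $M_1\ge M_2$, and let the index $i$ mark the solution of \eqref{EL} at $(T_i,M_i)$.
Then $u_1\le u_2$ and $\lambda_2\le\lambda_1$.
\end{lemma}

\begin{proof}
Put $w=u_1-u_2$, $d=c_1-c_2$ and $G=R_{T_2}(u_2)-R_{T_1}(u_1)$. Then $w=V_1-V_2+d$ tends to $d$ at
infinity, and
\[
 \frac1{4\pi}\Delta w=\rho_2-\rho_1=G+\lambda_2-\lambda_1 .
\]
In the open set $\{w>0\}$ we have $u_1>u_2\ge0$, so there $\lambda_1=0$ and $\rho_2-\rho_1\ge G>0$. By
Lemma~\ref{lem-plus} and the maximum principle, $w\le d_+$.

Suppose that $d>0$. Then $w\le d$ means $V_2-V_1\ge0$, and $\{w>0\}$ contains $\{|y|>r\}$ for some $r>0$.
Averaging $V_2-V_1$ over $\partial B_r(0)$ by Newton's formula, we find
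\[
 0\le\int\min\Big\{1,\frac r{|y|}\Big\}\,d(\rho_2-\rho_1)(y)<\int d(\rho_2-\rho_1)=M_2-M_1\le0,
\]
where the strict inequality holds because $\rho_2-\rho_1\ge G>0$ on $\{|y|>r\}$. This is absurd. Hence
$d\le0$ and $w\le0$.

Next, in $\{-w>0\}$ we have $u_2>0$, so there $\lambda_2=0$ and $\Delta(-w)\ge-4\pi G$.
Lemma~\ref{lem-plus}, applied to $-w\ge0$, gives $-G-\lambda_2+\lambda_1\ge-G_+$ in $\R^3$, that is,
\[
 \lambda_2\le\lambda_1+G_- .
\]
The measure $\lambda_2$ lives on $\{u_2=0\}$. On this set $u_1=0$ as well, so
$G=R_{T_2}(0)-R_{T_1}(0)\ge0$. Thus $\lambda_2\le\lambda_1$.
\end{proof}

\begin{corollary}\label{cor-normal}
A normal pair remains normal when $T$ is raised or $M$ is lowered. If the pairs $(T_n,M_n)$ are normal,
$T_n\ge T>0$, $M_n\le M$ and $(T_n,M_n)\to(T,M)$, then $(T,M)$ is normal.
\end{corollary}

\begin{proof}
The first claim follows from $\lambda_2\le\lambda_1$. For the second, Lemma~\ref{lem-comp} gives
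$u\le u_n$. By \eqref{Rbound} and dominated convergence,
\[
 M_n=\int R_{T_n}(u_n)\,dx\le\int R_{T_n}(u)\,dx\longrightarrow\int R_T(u)\,dx=M-\lambda(\R^3).
\]
Since $M_n\to M$, we conclude that $\lambda=0$.
\end{proof}

\subsection{A necessary condition for each phase}

\begin{lemma}\label{lem-phase}
Let $A=8M^{2/3}R_T(0)^{1/3}$, which is a constant multiple of $M^{2/3}T^{1/2}$. Then
\begin{align}
 M&\le R_T(0)\int e^{-(\Phi-A)_+/T}\,dx&&\text{if $(T,M)$ is normal},\label{normal}\\
 M&\ge(2\pi T)^{3/2}e^{-A/T}\int e^{-\Phi/T}\,dx&&\text{if $(T,M)$ is condensed}.\label{condensed}
\end{align}
\end{lemma}

\begin{proof}
The density $R_T(u)$ is at most $R_T(0)$ and has mass at most $M$. Splitting its potential at distance
$r=(M/R_T(0))^{1/3}$ gives
\begin{equation}\label{A}
 V_{R_T(u)}\le2\pi r^2R_T(0)+\frac Mr\le A .
\end{equation}

If $\lambda=0$, then at a zero of $\Phi$ we have $0\le u\le A+c$. So $c\ge-A$, and $u\ge(\Phi-A)_+$
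everywhere. Now \eqref{normal} follows from $M=\int R_T(u)\,dx$ and \eqref{Rbound}.

If $\lambda\ne0$, then $\cC\ne\emptyset$, and $0\le V_\lambda\le\Phi+V=-c$ on $\cC$. The function
$V_\lambda\in C_0$ is harmonic outside $\cC$, so $V_\lambda\le-c$ everywhere by the maximum principle.
Hence $u\le\Phi+A$, and \eqref{condensed} follows from $M\ge\int R_T(u)\,dx$ and \eqref{Rbound}.
\end{proof}

\subsection{Proof of the transition in temperature}

\begin{proof}[Proof of Theorem~\ref{thm-T}]
Fix $M$. As $T\to0$ we have $A\to0$, so the integral in \eqref{normal} stays bounded, while
$R_T(0)\to0$. Thus $(T,M)$ is condensed for small $T$. As $T\to\infty$ we have $A/T\to0$, so the right
side of \eqref{condensed} tends to infinity. Thus $(T,M)$ is normal for large $T$. The infimum
$T_\sharp(M)$ of the normal temperatures therefore lies in $(0,\infty)$, and by
Corollary~\ref{cor-normal} these temperatures form the interval $[T_\sharp(M),\infty)$.
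\end{proof}

\section{The critical mass and the dichotomy for harmonic traps}

The temperature is now fixed. The results of Section~3 apply without change, and only harmonic traps
call for an additional observation.

\subsection{The transition in mass}

\begin{proof}[Proof of Theorem~\ref{thm-M}{\rm(a)} and {\rm(d)}]
As $M\to0$, the right side of \eqref{condensed} has a positive limit, so small masses are normal. Let
$M_\sharp(T)\in(0,\infty]$ be the supremum of the normal masses. By Corollary~\ref{cor-normal}, every
finite $M\le M_\sharp(T)$ is normal, which proves (a). The conditions $M\le M_\sharp(T)$ and
$T\ge T_\sharp(M)$ are equivalent, since each says that $(T,M)$ is normal. Both assertions of (d) follow.
\end{proof}

\subsection{Superquadratic and harmonic traps}

\begin{proof}[Proof of Theorem~\ref{thm-M}{\rm(b)} and {\rm(c)}]
In the superquadratic case, enlarge $b\ge0$ so that $\Phi\ge a|x|^q-b$ everywhere. Then
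$\Phi-A\ge\frac a2|x|^q$ outside the ball of radius $(2(A+b)/a)^{1/q}$. For a normal pair,
\eqref{normal} gives
\[
 M\le C\big(1+A^{3/q}\big)\le C'\big(1+M^{2/q}\big),
\]
with constants independent of $M$. Since $q>2$, the normal masses are bounded.

Next let $\Phi$ be harmonic, and put $6\eta=3\omega^2-4\pi R_T(0)$. If $\eta>0$, we argue as in
\cite[Proposition~4.6]{BS}. For a normal pair, $\Delta u=3\omega^2-4\pi R_T(u)\ge6\eta$. The function
$u-\eta|x|^2$ is thus subharmonic, and it is radial by Proposition~\ref{prop-exist}. The maximum
principle on balls about the origin gives $u(x)-\eta|x|^2\ge u(0)\ge0$. Hence every normal mass is at
most $\int R_T(\eta|x|^2)\,dx<\infty$. This completes the proof of (b).

If $\eta\le0$ and $\lambda\ne0$, then by Theorem~\ref{thm-EL}(iii) the density of $\lambda$ on $\cC$ is
$\frac{3\omega^2}{4\pi}-R_T(0)\le0$, which is impossible. So every mass is normal, and (c) is proved.
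\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{AS} S. Armstrong and S. Serfaty, \emph{Thermal approximation of the equilibrium measure and
obstacle problem}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{31} (2022); arXiv:1912.13018.

\bibitem{BS} G.-C. Bae and J. Seok, \emph{Measure-valued free-energy minimizers for trapped bosons with
repulsive Coulomb interaction}, arXiv:2608.26900 (2026).

\bibitem{BGT} N. Ben Abdallah, I. M. Gamba and G. Toscani, \emph{On the minimization problem of sub-linear
convex functionals}, Kinet. Relat. Models \textbf{4} (2011), 857--871.

\bibitem{Bose} S. N. Bose, \emph{Plancks Gesetz und Lichtquantenhypothese}, Z. Phys. \textbf{26} (1924),
178--181.

\bibitem{BP} H. Brezis and A. C. Ponce, \emph{Kato's inequality when $\Delta u$ is a measure}, C. R. Math.
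Acad. Sci. Paris \textbf{338} (2004), 599--604.

\bibitem{Caf} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4}
(1998), 383--402.

\bibitem{DT} F. Demengel and R. Temam, \emph{Convex functions of a measure and applications}, Indiana Univ.
Math. J. \textbf{33} (1984), 673--709.

\bibitem{DS} A. Deuchert and R. Seiringer, \emph{Semiclassical approximation and critical temperature shift
for weakly interacting trapped bosons}, J. Funct. Anal. \textbf{281} (2021); arXiv:2009.00992.

\bibitem{Einstein} A. Einstein, \emph{Quantentheorie des einatomigen idealen Gases. Zweite Abhandlung},
Sitzungsber. Preuss. Akad. Wiss. (1925), 3--14.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-Differential Elliptic Equations},
Birkh\"auser, Cham, 2024; arXiv:2411.12455.

\bibitem{FIT} R. L. Frank, P. Ivanisvili and C. Torres-Latorre, \emph{Minimizers for Coulomb gases
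constrained to a halfspace}, arXiv:2606.20484 (2026).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second
Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, Berlin, 1972.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence,
2001.

\bibitem{NT} H. Narnhofer and W. Thirring, \emph{Asymptotic exactness of finite temperature Thomas--Fermi
theory}, Ann. Physics \textbf{134} (1981), 128--140.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin,
1997.

\end{thebibliography}

\end{document}
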